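# A short proof of the Edidin–Graham Riemann–Roch theorem at a semisimple conjugacy class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edidin and Graham identified the completion of the equivariant Grothendieck group at any maximal ideal of the representation ring with the equivariant Chow groups of a fixed locus. We give a short proof of their theorem, and of their nonabelian completion theorem, in full generality. It rests on the projective bundle theorem, Hensel's lemma and the vanishing of two explicit Euler classes. It also establishes two extensions that they conjectured.

## 1. Results

Groups are complex linear algebraic groups, not necessarily connected or reductive. Spaces are separated algebraic spaces of finite type over $\mathbb C$. All $K$-groups and Chow groups are tensored with $\mathbb C$. For an $H$-space $Y$, we write

- $G_*(H,Y)=\bigoplus_n G_n(H,Y)$ for the $K$-theory of equivariant coherent sheaves;
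- $K_0(H,Y)$ for the Grothendieck ring of equivariant vector bundles, and $R(H)=K_0(H,\mathrm{pt})$;
- $\widehat{CH}_H(Y)=\prod_{n\ge0}CH^n_H(Y)$ for the product of the equivariant Chow groups;
- $\lambda(E)=\sum_p(-1)^p[\Lambda^pE]$ for an equivariant vector bundle $E$.

Fix a group $G$ and a semisimple element $h$, with conjugacy class $\Psi$ and centralizer $Z$. Let $\mathfrak m\subset R(G)$ and $\mathfrak m_h\subset R(Z)$ be the ideals of virtual characters vanishing at $h$. A hat on a $G$-equivariant or $Z$-equivariant $K$-group denotes completion at $\mathfrak m$ or $\mathfrak m_h$, respectively.

For a $G$-space $X$, let $i:X^h\to X$ be the inclusion of the fixed locus, and let $\operatorname{res}$ be restriction from $G$ to $Z$. Put $i^!=i^*\circ\operatorname{res}$. This is defined on $K_0$, and also on $G_*$ when $X$ is smooth.

The closure of $\langle h\rangle$ is diagonalizable, which has two standard consequences. First, if $X$ is smooth, then $X^h$ is smooth, and $h$ has no eigenvalue $1$ on the fibres of the normal bundle $N$. Second, a $Z$-equivariant coherent sheaf on $X^h$ is a finite direct sum of $h$-eigensheaves $\mathcal F_c$, with $c\in\mathbb C^*$. Following [EG05], put $t_h[\mathcal F]=\sum_c c\,[\mathcal F_c]$.

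**Theorem A.** *For every $G$-space $X$ there is an isomorphism*
$$\tau^\Psi_X:\widehat{G_0(G,X)}\longrightarrow\widehat{CH}_Z(X^h)$$
*with the following properties.*

*(a) It commutes with proper pushforward.*

*(b) For $\epsilon\in K_0(G,X)$, we have $\tau_X^\Psi(\epsilon\alpha)=\operatorname{ch}(t_hi^!\epsilon)\cap\tau^\Psi_X(\alpha)$.*

*(c) If $X$ is smooth, then $\operatorname{ch}(t_h\lambda(N^*))$ is invertible. If moreover $X^h$ is a scheme, and either $Z$ is connected or $X^h$ has a $Z$-equivariant ample line bundle, then*
$$\tau^\Psi_X(\alpha)=\frac{\operatorname{ch}(t_hi^!\alpha)}{\operatorname{ch}(t_h\lambda(N^*))}\,\operatorname{Td}(T_{X^h}-\operatorname{Lie}Z).$$

*(d) Properties (a) and (c) determine $\tau^\Psi$, whether $X$ ranges over $G$-schemes or over all $G$-spaces.*

With (d) restricted to schemes, this is the main theorem of Edidin and Graham [EG08, Theorem 5.5]. We use the numbering of the arXiv version, where the first sentence of (c) omits $\lambda$ by a misprint. We deduce Theorem A from the following statement.

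**Theorem B.** *For every $G$-space $X$ and every $k\geq1$, both maps*
$$\frac{G_*(G,X)}{\mathfrak m^kG_*(G,X)}\xrightarrow{\ \operatorname{res}\ }\frac{G_*(Z,X)}{\mathfrak m_h^kG_*(Z,X)}\xleftarrow{\ i_*\ }\frac{G_*(Z,X^h)}{\mathfrak m_h^kG_*(Z,X^h)}$$
*are isomorphisms.*

It also yields the nonabelian completion theorem [EG08, Theorem 4.3].

**Corollary C.** *The isomorphism $i_!=\operatorname{res}^{-1}\circ\, i_*:\widehat{G_*(Z,X^h)}\to\widehat{G_*(G,X)}$ commutes with proper pushforward. For smooth $X$, both $i^!$ and multiplication by $\lambda(N^*)$ are isomorphisms on completions, and*
$$\alpha=i_!\big(\lambda(N^*)^{-1}\,i^!\alpha\big).$$
*These properties determine $i_!$ on completed Grothendieck groups.*

### Previous work

The case $h=1$ is the main result of [EG00]. Concentration on fixed loci is due to Segal [Se] in topology and, in the algebraic form relevant here, to Thomason [Th92] for diagonalizable groups. Central elements, and actions with finite stabilizer, were treated in [EG05].

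The only earlier proof of Theorem A that I know is the one in [EG08]. It constructs a twisted induction map for connected reductive groups with simply connected commutator subgroup, using Merkurjev's theorem and Weyl group invariants of completed modules. It then passes to general groups by computing the fixed locus of an induced space and inserting a correction factor. It also uses Segal's finiteness theorem for representation rings, Thomason's generic slice theorem, and equivariant envelopes.

Krishna [Kr] follows the same strategy to obtain versions for rational higher $K$-theory of smooth quasi-projective varieties. Krishna and Sreedhar [KS] treat separated quotient stacks. There are analogues in topological $K$-theory [FHT] and in cyclic homology [Ch].

### What is new

We prove directly, for every group, that restriction is an isomorphism. We embed $\Psi=G/Z$ in a conjugacy class $F$ of matrices and factor $\operatorname{res}$ as
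$$G_*(G,X)\longrightarrow G_*(G,F\times X)\longrightarrow G_*(G,\Psi\times X)=G_*(Z,X).$$
The first arrow adjoins a factorization of a characteristic polynomial, and Hensel's lemma shows that this changes nothing formally near $h$. The second arrow is an isomorphism near $h$ because one Euler class annihilates the contribution of $F\smallsetminus\Psi$.

None of the machinery listed above is needed, and no maximal torus appears. We use no result of [EG05] or [EG08]. The case $h=1$, which [EG08] quotes, is reproved in the appendix.

Two conclusions go beyond [EG08], and I have not found them elsewhere:

1. Restriction is an isomorphism on completed higher $K$-theory for singular $X$. This was conjectured after Corollary 4.5 there.
2. Uniqueness in Theorem A holds for algebraic spaces. This was conjectured in Remark 5.7 there.

## 2. Standard tools

We use the following basic properties of equivariant $K$-theory [Th87]. For the self-intersection formula in (K5), see [VV, Theorem 2.1]. All maps and bundles are equivariant. For a bundle $E$ of rank $d$, put
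$$p_E(t)=\sum_{a}(-1)^a[\Lambda^aE]\,t^{d-a}.$$
Both $p_E$ and $\lambda(E)=p_E(1)$ are multiplicative in exact sequences.

**(K1) Localization.** A closed invariant subspace of $Y$ with open complement $U$ gives a $K_0(H,Y)$-linear long exact sequence, ending with $G_0(H,Y)\to G_0(H,U)\to0$. In particular, $Y$ and $Y_{\rm red}$ have the same $G_*$.

**(K2) Homotopy invariance.** Pullback to a torsor under a vector bundle is an isomorphism on $G_*$.

**(K3) Projective bundles.** Let $\mathbb P(E)$ be the bundle of lines in $E$. Then
$$G_*(H,\mathbb P(E))=G_*(H,Y)[x]\big/p_E(x)\,G_*(H,Y)[x],$$
where $x$ acts as the tautological line bundle.

**(K4) Change of group.** We have $G_*(G,G/Z\times X)=G_*(Z,X)$, and pullback from $X$ corresponds to $\operatorname{res}$.

**(K5) Smooth spaces.** On a smooth scheme, $K_0=G_0$. For a closed embedding $j:Y'\to Y$ of smooth spaces, $j^*j_*$ is multiplication by $\lambda(N_j^*)$. If $Y$ is a scheme and $X$ is any $H$-space, the projection formula shows that $j_*j^*$ on $G_*(H,Y\times X)$ is multiplication by $[\mathcal O_{Y'}]\in K_0(H,Y)$.

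We also need two observations about Euler classes.

**(E1)** If $E$ has a filtration by subbundles in which one quotient is the equivariantly trivial line bundle, then $\lambda(E)=0$. Indeed, $\lambda(\mathcal O)=0$.

**(E2)** For a representation $W$, the trace of $h$ on $\lambda(W)$ is $\det(1-h\mid W)$. It is nonzero when $h$ has no eigenvalue $1$ on $W$.

Proving concentration with Euler classes is a classical idea; see [Ha] for a recent systematic treatment.

Finally, for a maximal ideal $\mathfrak n$ and any module $M$, we have $M/\mathfrak n^kM=M_{\mathfrak n}/\mathfrak n^kM_{\mathfrak n}$. So an isomorphism of localizations induces isomorphisms on these quotients. We abbreviate $M/\mathfrak n^kM$ to $M/\mathfrak n^k$.

## 3. Restriction to the centralizer

The first lemma is a variant of [EG05, Proposition 2.8].

**Lemma 1.** *There is a faithful representation $G\subset GL(V)$ such that the $GL(V)$-conjugacy class $F$ of $h$ satisfies $F\cap G=\Psi$ as sets.*

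*Proof.* Recall why characters separate semisimple classes. For reductive $G$, these classes are closed [Bo, 9.2]. They are therefore separated by regular class functions, which are spanned by characters. In general, $G=L\ltimes R_u(G)$ with $L$ reductive, and every semisimple element is conjugate into $L$ [Mo]. Characters of $L$ extend to $G$, so the reductive case suffices.

By Hilbert's basis theorem, the equations $\operatorname{tr}(g\mid W)=\operatorname{tr}(h\mid W)$ for all representations $W$ follow from those for finitely many representations $V_0,\dots,V_m$. We may assume that $V_0$ is faithful and nonzero. Choose $b>\max_a\dim V_a$ and put $V=\bigoplus_aV_a^{\oplus b^a}$.

The multiplicities of an eigenvalue of $g$ on the $V_a$ are the base-$b$ digits of its multiplicity on $V$. Hence any $g\in F\cap G$ has the same traces as $h$. It is also semisimple, so it lies in $\Psi$. ∎

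Fix such a $V$, of dimension $d$, and let $G$ act on $F$ by conjugation. The inclusion $j:\Psi=G/Z\to F$ is a closed embedding of smooth $G$-schemes. Put
$$S=K_0(G,F),\qquad \mathfrak n=\ker\big(S\xrightarrow{\,j^*\,}R(Z)\xrightarrow{\operatorname{tr}h}\mathbb C\big).$$
Thus the maximal ideal $\mathfrak n$ consists of the classes for which $h$ has trace zero on the fibre over the point $h\in F$.

**Lemma 2.** *Pullback induces isomorphisms $G_*(G,X)/\mathfrak m^k\to G_*(G,F\times X)/\mathfrak n^k$.*

*Proof.* Let $c_1,\dots,c_r$ be the distinct eigenvalues of $h$ on $V$, with multiplicities $d_1,\dots,d_r$. Taking eigenspaces identifies $F$ with the variety of decompositions $V=E_1\oplus\dots\oplus E_r$ with $\dim E_a=d_a$.

Let $A$ be the $R(G)$-algebra generated by the coefficients of monic polynomials $p_1,\dots,p_r$, of degrees $d_1,\dots,d_r$, subject to
$$p_1(t)\cdots p_r(t)=p_V(t).$$
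Sending $p_a$ to $p_{E_a}$ defines a homomorphism $A\to S$.

*Step 1: the map $A\otimes_{R(G)}G_*(G,X)\to G_*(G,F\times X)$ is an isomorphism.*

This is the classical flag bundle computation (compare [SGA6, VI]), and we recall the proof. Let $\mathrm{Fl}$ be the variety of flags $0=W_0\subset\dots\subset W_r=V$ with $\dim W_a/W_{a-1}=d_a$. A point of $F$ is such a flag together with a complement to each $W_{a-1}$ in $W_a$. So $F\to\mathrm{Fl}$ is a torsor under $\bigoplus_a\operatorname{Hom}(W_a/W_{a-1},W_{a-1})$. By (K2), we may replace $F$ by $\mathrm{Fl}$ and $E_a$ by $W_a/W_{a-1}$.

Let $\mathrm{Fl}^+$ be the variety of complete flags. Let $A^+$ be the $R(G)$-algebra generated by $x_1,\dots,x_d$ subject to $\prod_l(t-x_l)=p_V(t)$. This algebra is obtained from $R(G)$ by adjoining the roots of $p_V$ one at a time. It is equally obtained from $A$ by adjoining the roots of $p_1,\dots,p_r$ one at a time.

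Correspondingly, $\mathrm{Fl}^+$ is a tower of projective bundles both over a point and over $\mathrm{Fl}$. Applying (K3) to the two towers gives
$$A^+\otimes_{R(G)}G_*(G,X)\;\cong\; G_*(G,\mathrm{Fl}^+\times X)\;\cong\; A^+\otimes_AG_*(G,\mathrm{Fl}\times X).$$
Thus our map becomes an isomorphism after applying $A^+\otimes_A-$. Since $A^+$ is free of positive rank over $A$, the map is an isomorphism. Taking $X$ to be a point gives $A=S$.

*Step 2: the map $R(G)/\mathfrak m^k\to S/\mathfrak n^k$ is an isomorphism.*

This is Hensel's lemma. By Step 1, $\operatorname{Spec}S\to\operatorname{Spec}R(G)$ is a base change of the map
$$\mu:\mathbb A^{d_1}\times\dots\times\mathbb A^{d_r}\to\mathbb A^d$$
that multiplies monic polynomials. The point $\mathfrak n$ lies over the tuple of pairwise coprime polynomials $f_a=(t-c_a)^{d_a}$. The differential of $\mu$ there is
$$(\delta_a)\longmapsto\sum_a\delta_a\prod_{b\ne a}f_b,\qquad\deg\delta_a<d_a.$$
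If this sum vanishes, then each $f_a$ divides $\delta_a$, so each $\delta_a$ is zero. The dimensions agree, so $\mu$ is étale at this tuple.

Hence $S_{\mathfrak n}$ is flat over $R(G)$ and $\mathfrak mS_{\mathfrak n}=\mathfrak nS_{\mathfrak n}$. Both residue fields are $\mathbb C$, so $\mathfrak m^l/\mathfrak m^{l+1}\cong\mathfrak n^l/\mathfrak n^{l+1}$ for all $l$. This proves Step 2.

The lemma follows by reducing the isomorphism of Step 1 modulo $\mathfrak n^k$. ∎

Edidin and Graham note this étaleness in an example, for regular classes in $GL_n$ [EG08, end of §3]. The next lemma makes it usable for every group.

**Lemma 3.** *The map of $S$-modules $j^*:G_*(G,F\times X)\to G_*(G,\Psi\times X)$ is an isomorphism after localizing at $\mathfrak n$.*

*Proof.* By Chevalley's theorem [Bo, 5.1], there is a representation $W$ of $GL(V)$ and a line $\ell\subset W$ whose stabilizer is $G$. Let $c$ be the scalar by which $h$ acts on $\ell$. The operator $q-c$ on $W$ has the same rank for all $q\in F$. Therefore
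$$E_q=\operatorname{Hom}\big(\ell,\,(q-c)W\big),\qquad s(q)=(q-c)|_\ell$$
define a $G$-equivariant vector bundle $E$ on $F$ with an invariant section $s$.

If $s(q)=0$, then $q$ stabilizes $\ell$, so $q\in F\cap G=\Psi$. By (E1), $\lambda(E)$ annihilates $G_*(G,(F\smallsetminus\Psi)\times X)$.

Since $h$ is semisimple, $(h-c)W$ is the sum of its eigenspaces for eigenvalues other than $c$. So $h$ has no eigenvalue $1$ on $E_h$, and $\lambda(E)\notin\mathfrak n$ by (E2). By (K1), $j_*$ is an isomorphism after localizing at $\mathfrak n$.

By (K5), $j_*j^*$ is multiplication by $[\mathcal O_\Psi]\in S$, and $j^*[\mathcal O_\Psi]=\lambda(N_j^*)$. The fibre of $N_j$ at $h$ is a quotient of $T_hF=\mathfrak{gl}(V)/\mathfrak{gl}(V)^h$, on which $h$ has no eigenvalue $1$. So $[\mathcal O_\Psi]\notin\mathfrak n$. After localizing, both $j_*$ and $j_*j^*$ are isomorphisms, and hence so is $j^*$. ∎

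**Proof that the first map in Theorem B is an isomorphism.** Lemmas 2 and 3, together with (K4), show that $\operatorname{res}$ induces isomorphisms
$$G_*(G,X)/\mathfrak m^k\;\cong\;G_*(Z,X)/\mathfrak n^k.$$
Taking $X$ to be a point and $k=1$ gives $R(Z)/\mathfrak nR(Z)=\mathbb C$. Since $\mathfrak nR(Z)\subset\mathfrak m_h$, these two ideals are equal. The right-hand side is therefore $G_*(Z,X)/\mathfrak m_h^k$. ∎

## 4. Concentration on the fixed locus

Call an $H$-space *$H$-quasi-projective* if it has an equivariant locally closed embedding in $\mathbb P(W)$ for some representation $W$. Finite disjoint unions preserve this property. Sumihiro's theorem says that, for connected $H$, every normal $H$-variety is covered by invariant $H$-quasi-projective open subsets ([Su]; see also [KKLV, §1]).

**Lemma 4.** *For any group $H$, every reduced $H$-space has a dense invariant open subspace that is smooth and $H$-quasi-projective.*

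*Proof.* The locus where the space is a smooth scheme is open, dense and invariant. Apply Sumihiro's theorem to each of its components, for the identity component $H^0$. This gives a dense $H^0$-invariant open set $U_0$ and an $H^0$-equivariant embedding $\phi:U_0\to\mathbb P(W_0)$.

The open set $U=\bigcap_{g\in H/H^0}gU_0$ is dense and $H$-invariant. The group $H$ permutes the summands $gW_0$ of $\operatorname{Ind}_{H^0}^HW_0$, so it acts linearly on their tensor product. The Segre map $u\mapsto\bigotimes_g g\phi(g^{-1}u)$ is an $H$-equivariant embedding of $U$ in $\mathbb P(\bigotimes_g gW_0)$. ∎

The next statement is the central localization theorem of [EG05], for which we give a direct proof.

**Lemma 5.** *For every $Z$-space $Y$, the pushforward $G_*(Z,Y^h)\to G_*(Z,Y)$ is an isomorphism after localizing at $\mathfrak m_h$.*

*Proof.* By (K1), we must show that $G_*(Z,Y)_{\mathfrak m_h}=0$ when $Y^h=\varnothing$. We may assume that $Y$ is reduced and nonempty. By (K1) and Noetherian induction, it suffices to prove the vanishing for one nonempty invariant open subspace.

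Take $U\subset\mathbb P(W)$ as in Lemma 4. The eigenspaces $W_c$ of $h$ are $Z$-stable, because $h$ is central in $Z$. A point of $U$ is not fixed by $h$, so it has nonzero components in two different eigenspaces $W_a$ and $W_b$. Shrink $U$ to the invariant open set where both components are nonzero.

On $U$, the tautological line bundle $L$ projects isomorphically onto subbundles of both $W_a$ and $W_b$. Hence $W_a^*\otimes W_b$ contains the subbundle $W_a^*\otimes L$, which surjects onto $L^*\otimes L=\mathcal O$. By (E1), the element $\lambda(W_a^*\otimes W_b)\in R(Z)$ annihilates $G_*(Z,U)$. By (E2), this element is not in $\mathfrak m_h$, since $h$ acts on $W_a^*\otimes W_b$ by $b/a\neq1$. ∎

This completes the proof of Theorem B.

## 5. The Riemann–Roch isomorphism

**Proof of Corollary C, except uniqueness.** Taking inverse limits in Theorem B shows that $i_!$ is an isomorphism. It commutes with proper pushforward because $\operatorname{res}$ and $i_*$ do. For smooth $X$, (K5) gives
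$$i^!i_!\beta=i^*i_*\beta=\lambda(N^*)\beta. \tag{1}$$

It remains to show that $\lambda(N^*)$ acts invertibly. The fixed locus of $h$ in the total space of $N$ is the zero section $z$. So $z_*$ is invertible after localizing at $\mathfrak m_h$, by Lemma 5. Also $z^*$ is invertible by (K2). Their composite $z^*z_*$ is multiplication by $\lambda(N^*)$. ∎

We now recall the Riemann–Roch map at the identity [EG00, §3]. For an $H$-space $Y$, the map $\tau^H:G_0(H,Y)\to\widehat{CH}_H(Y)$ is defined by the following rule. If $H$ acts freely on an invariant open subset $U$ of a representation $B$, and $Y_U=(Y\times U)/H$, then
$$\tau^H(\alpha)|_{Y_U}=\operatorname{Td}(B)^{-1}\,\tau_{Y_U}(\alpha|_{Y_U}). \tag{2}$$
Here $\tau_{Y_U}:G_0(Y_U)\to CH_*(Y_U)$ is the ordinary Riemann–Roch isomorphism of Baum, Fulton and MacPherson ([Fu, §18.3]; see [Gi] for algebraic spaces).

The map $\tau^H$ inherits three properties from the ordinary one [EG00, Theorem 3.1].

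**(R1)** It commutes with proper pushforward.

**(R2)** We have $\tau^H(\epsilon\alpha)=\operatorname{ch}(\epsilon)\cap\tau^H(\alpha)$ for $\epsilon\in K_0(H,Y)$.

**(R3)** If $Y$ is a smooth scheme, and either $H$ is connected or $Y$ has an equivariant ample line bundle, then $\tau^H(\alpha)=\operatorname{ch}(\alpha)\operatorname{Td}(T_Y-\operatorname{Lie}H)$.

**Proposition 6** ([EG00, Theorem 4.1]; proved in the appendix). *Let $I\subset R(H)$ be the augmentation ideal. Then $\tau^H$ induces an isomorphism from the $I$-adic completion of $G_0(H,Y)$ onto $\widehat{CH}_H(Y)$.*

**Proof of Theorem A(a)–(c).** The eigensheaf decomposition grades $G_0(Z,X^h)$ by $\mathbb C^*$, and $t_h$ multiplies the part of degree $c$ by $c$. So $t_h$ is bijective, respects tensor products, and commutes with proper pushforward.

On $R(Z)$, it sends a character $\chi$ to $g\mapsto\chi(hg)$. It therefore carries $\mathfrak m_h$ onto the augmentation ideal and identifies the corresponding completions. By Corollary C and Proposition 6,
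$$\tau^\Psi_X=\tau^Z\circ t_h\circ i_*^{-1}\circ\operatorname{res}$$
is an isomorphism. Each factor commutes with proper pushforward, which proves (a).

Write $\operatorname{res}\alpha=i_*\beta$. The projection formula gives $\operatorname{res}(\epsilon\alpha)=i_*(i^!\epsilon\cdot\beta)$, so (b) follows from (R2).

Now let $X$ be smooth. The degree-zero term of $\operatorname{ch}(t_h\lambda(N^*))$ is the locally constant function $x\mapsto\det(1-h\mid N_x^*)$. It vanishes nowhere, so the class is invertible. Under the hypotheses of (c), apply $\tau^Z\circ t_h$ to the equation $i^!\alpha=\lambda(N^*)\beta$ from (1). Using (R3) on the left and (R2) on the right gives
$$\operatorname{ch}(t_hi^!\alpha)\operatorname{Td}(T_{X^h}-\operatorname{Lie}Z)=\operatorname{ch}(t_h\lambda(N^*))\,\tau^\Psi_X(\alpha).$$
This proves (c). ∎

## 6. Uniqueness

**Lemma 7.** *For every $G$-space $X$, there is a proper equivariant map $\pi:\widetilde X\to X$ such that $\widetilde X$ is smooth and $G$-quasi-projective and $\pi_*:G_0(G,\widetilde X)\to G_0(G,X)$ is surjective.*

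For connected groups acting on varieties, the equivariant Chow lemma is due to Sumihiro [Su]. We obtain the general case from the ordinary Chow lemma by taking the span of all translates of a linear system. This device was suggested by Rydh's work on equivariant flattening [Ry].

*Proof.* We may assume that $X$ is reduced and nonempty. It suffices to find a proper birational equivariant map $X'\to X$ with $X'$ smooth and $G$-quasi-projective. Indeed, such a map is an isomorphism over a dense invariant open set $X^\circ$. By (K1), the images of $G_0(G,X')$ and $G_0(G,X\smallsetminus X^\circ)$ then span $G_0(G,X)$, and Noetherian induction applies.

Chow's lemma for algebraic spaces [Kn, IV.3.1] gives a proper birational map $Y\to X$, with $Y$ open and dense in a reduced projective scheme $\overline Y\subset\mathbb P^m$. Take $U\subset X$ as in Lemma 4. After clearing denominators, the birational map $\phi:X\dashrightarrow\overline Y$ is given by sections $s_0,\dots,s_m\in H^0(U,\mathcal O(n))$ for some $n$.

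The $G$-translates of these sections span a finite-dimensional representation $\Lambda$. It defines an equivariant rational map $\psi:X\dashrightarrow\mathbb P(\Lambda^*)$. Let $P$ be the closure of its image, and let $P_0\subset P$ be the open set where the $s_a$ do not all vanish. Then:

- the translates of $P_0$ cover $P$, by the definition of $\Lambda$;
- the morphism $\rho=(s_0:\dots:s_m):P_0\to\overline Y$ satisfies $\rho\psi=\phi$, so $\psi$ is birational onto $P$.

Let $\Gamma\subset P\times X$ be the reduced closure of the graph of $\psi$. It is invariant, and it is proper and birational over $X$.

Since $Y\to X$ is proper, $Y$ is closed in $\overline Y\times X$. By base change, $\rho^{-1}(Y)$ is closed in $P_0\times X$. It is reduced and agrees generically with the graph of $\psi$, so it equals $\Gamma\cap(P_0\times X)$. Thus $\Gamma\to P$ is an open immersion over $P_0$. By translation, it is an open immersion over all of $P$. Hence $\Gamma$ is $G$-quasi-projective.

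Finally, let $X'\to\Gamma$ be the canonical resolution of singularities [BM, §13]. It is a composite of blowups in invariant centres, so $X'$ is again $G$-quasi-projective. ∎

**Proof of Theorem A(d) and of uniqueness in Corollary C.** A surjection of $R(G)$-modules $M'\to M$ remains surjective after completion. To see this, write an element of $\widehat M$ as a series $\sum_k\alpha_k$ with $\alpha_k\in\mathfrak m^kM$, and lift each term to $\mathfrak m^kM'$. So the map $\pi_*$ of Lemma 7 is surjective on completions.

The scheme $\widetilde X^h$ has a $Z$-equivariant ample line bundle, so (c) determines $\tau^\Psi_{\widetilde X}$. Then (a) and the surjectivity of $\pi_*$ determine $\tau^\Psi_X$. As $\widetilde X$ is a scheme, this argument applies both to $G$-schemes and to $G$-spaces.

Likewise, the formula in Corollary C determines $i_!^{-1}$ on $\widetilde X$, and covariance then determines it on $\widehat{G_0(G,X)}$. ∎

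## Appendix. Proof of Proposition 6

Put $M=G_0(H,Y)$ and choose a faithful representation $V$ of $H$, of dimension $d\geq1$. For $k\ge1$, put $m=dk$ and $B=\operatorname{Hom}(V,\mathbb C^m)$. Let $U\subset B$ be the set of injective maps, on which $H$ acts freely. Its complement $C$ has codimension $m-d+1$.

By (K1) and (K2), the restriction map
$$M=G_0(H,Y\times B)\longrightarrow G_0(Y_U)$$
is surjective, and its kernel $M_k$ is the image of $G_0(H,Y\times C)$.

**Claim.** $M_k\subset I^kM$.

Consider the embedding
$$\iota:\widetilde C=\{(\ell,f):f|_\ell=0\}\hookrightarrow\mathbb P(V)\times B.$$
Over each rank stratum of $C$, the proper map $\widetilde C\to C$ is a projective bundle. For a projective bundle, pushforward is left inverse to pullback and hence surjective. Induction on the strata, using (K1), shows that $G_0(H,Y\times\widetilde C)\to G_0(H,Y\times C)$ is surjective.

Both $\widetilde C$ and $\mathbb P(V)\times B$ are vector bundles over $\mathbb P(V)$. By (K2), every class on $Y\times\widetilde C$ therefore has the form $\iota^*\gamma$. Let $L$ be the tautological line bundle on $\mathbb P(V)$, and put $x=[L]$. The subbundle $\widetilde C$ is cut out by the regular section $f|_\ell$ of $(L^*)^{\oplus m}$. So (K5) and the Koszul resolution give
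$$\iota_*\iota^*\gamma=(1-x)^{m}\gamma.$$
Now $p_V(x)=0$, while $p_V(t)\equiv(t-1)^d$ modulo $I$. Hence $(1-x)^{m}\in I^kK_0(H,\mathbb P(V))$. Pushforward to $Y\times B$ is $R(H)$-linear, so the claim follows.

Give $\widehat{CH}_H(Y)$ the complete Hausdorff topology defined by the subgroups $\mathrm{Fil}^n=\prod_{p\ge n}CH^p_H(Y)$. The graded restriction map to $CH_*(Y_U)$ is bijective in codimensions at most $m-d$, and it kills $\mathrm{Fil}^n$ for large $n$. Since $\tau_{Y_U}$ is bijective, formula (2) gives
$$\tau^H(M)+\mathrm{Fil}^{m-d+1}=\widehat{CH}_H(Y),\qquad (\tau^H)^{-1}(\mathrm{Fil}^n)\subset M_k\subset I^kM\quad(n\gg0).$$
On the other hand, (R2) gives $\tau^H(I^kM)\subset\mathrm{Fil}^k$.

Letting $k$ grow, we see that $\tau^H$ has dense image and that the topology it induces on $M$ is the $I$-adic topology. It therefore identifies the $I$-adic completion of $M$ with $\widehat{CH}_H(Y)$. ∎
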